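\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{xcolor}
\usepackage[nobreak=true]{mdframed}
\usepackage[colorlinks,linkcolor=red!70!black,citecolor=green!45!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\DeclareMathOperator{\Cov}{Cov}

\title{Trading Prophets via Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textit{``Buy cheap and sell dear.''} -- Proverb
\end{quote}

\begin{abstract}
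Azar, Buchbinder, Levin and Vardi [SOSA 2026] proved that a trader who starts
with one share and faces independent prices can earn a third of a prophet's
expected profit, and half of it when all prices have the same mean. They also
proved that neither fraction can be improved.

We give a simpler proof of their theorem. The expected profit of any strategy,
online or not, is a myopic gain plus a sum of covariances between holdings and
prices. This one identity evaluates the algorithm, shows that it is the best
online strategy, and reduces the bound on the prophet to a one-line estimate.
For the tightness of the factor $3$ we use an instance on which the best online
strategy just holds its share until the last day.
\end{abstract}

\section{Introduction}

How much is it worth to know tomorrow's price?

In the \emph{trading prophets} problem of Correa et al.~\cite{CCD+23}, a trader
with room for one share sees independent prices $X_1,\dots,X_T$ one at a time,
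and may buy or sell at each of them. She knows only their distributions, while
her rival, the prophet, knows their values. Azar, Buchbinder, Levin and
Vardi~\cite{ABLV26} showed that if both receive the first share for free, then
foresight is worth a factor of at most $3$.

The difficulty in proving this is a mismatch. The prophet's advantage comes from
the deviation of $X_i$ from \emph{its own} mean, whereas the trader is paid for
the deviation of $X_i$ from \emph{tomorrow's} mean. Azar et al.\ bridge the two
by cutting each price increment into three pieces, one of which is the drift of
the means, and bounding the pieces separately. Our starting point is that the
prophet's advantage is a covariance. A covariance is the same no matter where
the price is centered, so the mismatch never arises.

\subsection{Our Results}

Write $\mu_i=\bE[X_i]$, and set $X_0=X_{T+1}=0$. The algorithm
of~\cite{ABLV26} can be stated as follows.

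\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\textbf{Algorithm 1: Buy Low Sell High}

On each day $i=0,\dots,T$, trade so as to end the day with one share if
$X_i\le\mu_{i+1}$, and with none otherwise.
\end{mdframed}

We give a self-contained proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ABLV26}}]\label{thm:main}
For independent nonnegative prices with finite means, Algorithm~1 satisfies
$\bE[\opt]\le 3\,\bE[\alg]$. If $\mu_1=\dots=\mu_T$, it satisfies
$\bE[\opt]\le 2\,\bE[\alg]$. No online algorithm achieves a smaller factor in
either case, even if an additive constant is allowed. The factor $2$ is already
necessary for i.i.d.\ prices.
\end{theorem}

The original proof describes the prophet through the local extrema of the price
path, evaluates the algorithm by conditioning on its inventory, and compares the
two using the three-piece split and Jensen's inequality. A further argument
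shows that no online algorithm beats Algorithm~1. We replace these four steps by
the identity~\eqref{eq:identity} and the estimate~\eqref{eq:cov}. In particular,
the upper bound never needs to know what the prophet does.

To show that $3$ is tight, Azar et al.\ alternate two distributions and compute
both players' gains across each kind of transition. In our instance the trader
sells only on the last day, and the prophet also sells just before each day on
which the stock is free.

\subsection{Related Work}

\paragraph{Online Trading.}
Correa et al.~\cite{CCD+23} found the tight factor $2$ for i.i.d.\ prices. Our
i.i.d.\ example is theirs up to scaling, and it is also the one used
in~\cite{ABLV26}. Rajput, Chiplunkar and Vaish~\cite{RCV25} analyzed the myopic
rule for i.i.d.\ and randomly ordered prices. The device of accounting for
profit one night at a time appears in their work, in~\cite{ABLV26}, and in
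Schaller's short treatment of the i.i.d.\ case with many stocks~\cite{Sch26}.
Balancing positive against negative parts is also standard in this line of work:
our~\eqref{eq:balance} is the sum over all days of an identity used
in~\cite{ABLV26}.

Aggarwal, Gupta, Wang and Zhao~\cite{AGWZ26a} allow distinct buying and selling
prices, and have recently obtained the factor $3$ in that more general
model~\cite{AGWZ26b}. Their algorithm is different: it rounds a linear program
with a two-sided online contention resolution scheme. For tightness they rely
on~\cite{ABLV26}.

\paragraph{Prophet Inequalities for Transforms.}
The constant $3$ is much older than the trading formulation. Krengel and
Sucheston~\cite{KS87} proved it, together with its optimality, for players who
place bounded stakes on the increments of a nonnegative sequence satisfying
$\bE[X_i\mid X_{i-1}]=\bE[X_i]$. By~\eqref{eq:profit} below, trading is a game
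of this kind. As we recall it, their argument centers each price at its own mean
and then estimates the deviations $\bE[(X_i-\mu_i)_+]$; the same centering
underlies~\eqref{eq:identity}. We could check only the abstract of that paper,
so we claim no priority over it for individual steps or examples. The long shot
that ends our hard instance is the usual one from the classical prophet
inequality (see~\cite{HK92}).

\section{Preliminaries}

The prices $X_1,\dots,X_T$ are independent and nonnegative, with finite means.
The convention $X_0=0$ provides the free initial share. We write
$x_+=\max\{x,0\}$.

A \emph{strategy} is any sequence $H=(H_0,\dots,H_T)$ of $\{0,1\}$-valued random
variables, where $H_i$ is the number of shares held at the end of day $i$. Its
profit is
\begin{equation}\label{eq:profit}
P(H)=\sum_{i=1}^{T}(H_{i-1}-H_i)X_i=\sum_{i=0}^{T}H_i(X_{i+1}-X_i).
\end{equation}
A strategy is \emph{online} if each $H_i$ is determined by $X_1,\dots,X_i$ and a
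random seed independent of the prices. The prophet uses a strategy that
maximizes~\eqref{eq:profit} on every realization, and $\opt$ denotes his profit.
An online strategy with profit $\alg$ is \emph{$\alpha$-competitive} if
$\bE[\opt]\le\alpha\,\bE[\alg]+c$ for some $c$ that does not depend on $T$.

For $0\le i\le T$, let $G_i=\mu_{i+1}-X_i$. This is the gain that the trader
forecasts from holding a share overnight. Substituting
$\bE[H_iX_{i+1}]=\bE[H_i]\,\mu_{i+1}+\Cov(H_i,X_{i+1})$ into the expectation
of~\eqref{eq:profit} gives the identity on which the proof rests.

\begin{observation}
Every strategy $H$, online or not, satisfies
\begin{equation}\label{eq:identity}
\bE[P(H)]=\sum_{i=0}^{T}\bE[H_iG_i]+\sum_{i=1}^{T}\Cov(H_{i-1},X_i).
\end{equation}
\end{observation}

\section{Trading Prophets in the Adversarial Model}

Let $A=\sum_{i=0}^{T}\bE[(G_i)_+]$. The two guarantees in
Theorem~\ref{thm:main} come from comparing each player with $A$.

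\begin{lemma}\label{lem:alg}
Algorithm~1 has expected profit $A$, and no online strategy has more.
\end{lemma}

\begin{lemma}\label{lem:opt}
We have $\bE[\opt]\le 3A$. If $\mu_1\ge\dots\ge\mu_T$, and in particular if
these means are equal, then $\bE[\opt]\le 2A$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
For an online strategy, $H_{i-1}$ is independent of $X_i$, so the covariances
in~\eqref{eq:identity} vanish. The first sum is at most $A$, with equality for
$H_i=\one[G_i\ge0]$, which is Algorithm~1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Since $\sum_{i=0}^{T}\bE[G_i]=\mu_{T+1}-\mu_0=0$, the negative parts of the
forecasts balance the positive parts:
\begin{equation}\label{eq:balance}
\sum_{i=0}^{T}\bE[(-G_i)_+]=A,
\qquad\text{and so}\qquad
\sum_{i=0}^{T}\bE|G_i|=2A.
\end{equation}
Apply~\eqref{eq:identity} to the prophet's strategy $H$. The first sum is again
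at most $A$. As $X_i$ and $-G_i$ differ by a constant, and
$H_{i-1}\in\{0,1\}$,
\begin{equation}\label{eq:cov}
\Cov(H_{i-1},X_i)=\bE\big[(H_{i-1}-\bE[H_{i-1}])\,(-G_i)\big]\le\bE|G_i|.
\end{equation}
Hence $\bE[\opt]\le A+2A$.

If $\mu_1\ge\dots\ge\mu_T$, then $\mu_i\ge\mu_{i+1}$ for all $1\le i\le T$,
because $\mu_{T+1}=0$. Therefore
\[
\Cov(H_{i-1},X_i)=\bE[H_{i-1}(X_i-\mu_i)]\le\bE[(X_i-\mu_{i+1})_+]
=\bE[(-G_i)_+],
\]
and $\bE[\opt]\le A+A$.
\end{proof}

\subsection{Matching Lower Bounds}

By Lemma~\ref{lem:alg}, no online algorithm earns more than $A$ in expectation.
The next proposition therefore completes the proof of Theorem~\ref{thm:main}. It
rules out even an additive constant that depends on the range of the prices.

\begin{proposition}
For every $\alpha<3$ there is a sequence of instances with uniformly bounded
prices along which $\bE[\opt]-\alpha A\to\infty$. For every $\alpha<2$ there is
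such a sequence whose prices are i.i.d.\ from one fixed distribution.
\end{proposition}

\begin{proof}
For the first claim, take $n\ge2$ days. Let $X_i$ have mean $i$, with
\[
X_i\in\{0,\,i+1\}\quad\text{for }1\le i<n,
\qquad\qquad X_n\in\{0,\,n^2\}.
\]
Thus $\Pr[X_i=0]=1/(i+1)$ for $i<n$, and $\Pr[X_n=0]=1-1/n$. Before day $n$ the
price never exceeds the next mean. So Algorithm~1 keeps its share until day $n$,
and $A=\mu_n=n$.

The prophet can play $H_i=\one[X_{i+1}>0]$, selling before each zero price and
buying back for free. Then $H_{i-1}X_i=X_i$, so by~\eqref{eq:profit} he earns
$\sum_{i=1}^{n}X_i\,\one[X_{i+1}=0]$. By independence,
\[
\bE[\opt]\ \ge\ \sum_{i=1}^{n} i\cdot\Pr[X_{i+1}=0]
\ =\ \sum_{i=1}^{n-2}\frac{i}{i+2}\ +\ (n-1)\Big(1-\frac1n\Big)\ +\ n.
\]
Each of the three terms on the right is $(1-o(1))\,n$, so we can fix $n$ for
which their total exceeds $\alpha n$. Now run $m$ independent copies of this
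instance, separated by days of price $0$. Both players' expected profits are
multiplied by $m$, and the prices stay in $[0,n^2]$. Let $m\to\infty$.

For the second claim, fix $\epsilon\in(0,1/2)$ with $2(1-2\epsilon)>\alpha$. Let
each price be $0$, $1$ or $2$ with probabilities $\epsilon$, $1-2\epsilon$ and
$\epsilon$. The mean is $1$, so $A=1+(T-1)\epsilon$. A prophet who holds exactly
when the price is about to rise never loses, and he gains $1$ from every move
$0\to1$ or $1\to2$. Hence $\bE[\opt]\ge 2(1-2\epsilon)(T-1)\epsilon$. Let
$T\to\infty$.
\end{proof}

\section{Conclusion}

The proof explains the constant as $3=1+2$. The forecasts are worth at most $A$
to either player, and the trader collects all of it. Foresight adds a sum of
covariances, which is at most the total expected size $2A$ of the forecasts. The
initial share is what makes the forecasts sum to zero in expectation.

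Azar et al.\ also prove a separate theorem on i.i.d.\ prices with transaction
costs, which we have not treated. There the profit is no longer linear in the
holdings, and it would be interesting to find a counterpart
of~\eqref{eq:identity}.

\end{document}
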